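\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conjecture*}{Conjecture}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\title[Sharp Rigidity of Homothetic Solutions]{Sharp Rigidity of Homothetic Self-Similar Solutions to the Navier-Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
A forward self-similar profile of the three-dimensional Navier-Stokes equations is called homothetic if its multiples are profiles as well. Binz and Coiculescu showed that homothetic profiles with sufficiently regular data vanish, and announced the same for spherical data in $L^q$ with $q>2$. We prove that a homothetic profile vanishes as soon as its kinetic energy in the ball of radius $R$ is $o(R\log R)$. The Oseen vortex shows that this rate is optimal. It follows that no nontrivial homothetic profile has data in $L^2(\Sp)$, or in any Lorentz space $L^{2,s}(\Sp)$ with $s<\infty$, while there are examples in $L^{2,\infty}(\Sp)$. With no assumption on growth, we classify the homothetic profiles that are axisymmetric or tangent to spheres. We also rule out the associated inviscid limit for all continuous data.
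\end{abstract}
\maketitle

\section{Introduction}
We study forward self-similar solutions $u(x,t)=t^{-1/2}U(x/\sqrt t)$ of the incompressible Navier-Stokes equations in $\R^3$, with unit viscosity and no force. The profile $U$ solves
\begin{equation}\label{SSNS}
-\Delta U-\frac U2-\frac x2\cdot\nabla U+U\cdot\nabla U+\nabla P=0,\qquad \dv U=0.
\end{equation}
The initial velocity $u_0$ is $(-1)$-homogeneous, and we write $u_0\in L^q(\Sp)$ when its restriction to the unit sphere lies in that space. We say that $U$ has data $u_0$ if
\begin{equation}\label{BLOWDOWN}
RU(R\,\cdot)\longrightarrow u_0\quad\text{in }\mathcal S'(\R^3),\qquad R\to\infty.
\end{equation}
For divergence free data that are H\"older continuous on the sphere, Jia and \v{S}ver\'ak \cite{JS2} constructed smooth profiles with the stronger property
\begin{equation}\label{POINTWISE}
U(x)=u_0(x)+o(|x|^{-1}),\qquad |x|\to\infty.
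\end{equation}
In \cite{JS1} they explained how a suitable instability of a large profile leads to non-uniqueness of Leray-Hopf solutions. Albritton, Bru\'e, and Colombo \cite{ABC} obtained such an instability for the forced equations by multiplying an unstable flow by a large constant. To copy this step without a force, one needs a profile whose multiples are again profiles. Binz and Coiculescu \cite{BC} call these profiles homothetic. They show in \cite[Lemma 2.1]{BC} that, for tempered profiles satisfying \eqref{BLOWDOWN}, the property is equivalent to the following system, which we take as the definition.

\begin{definition}
A \textbf{homothetic profile} is a smooth real vector field $U$ on $\R^3$ such that, for some smooth $P$,
\begin{equation}\label{HOM}
\Delta U+\frac x2\cdot\nabla U+\frac U2=0,\qquad U\cdot\nabla U+\nabla P=0,\qquad \dv U=0.
\end{equation}
\end{definition}

We impose no condition at infinity unless we say so.

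The main theorem of \cite{BC} states that a homothetic profile in a suitable Morrey space vanishes if $u_0\in C^\alpha(\Sp)$ with $\alpha>1/2$. It also covers data with tangential part in $W^{1,4/3}$ and radial part in $L^4$, under a condition on the zero set. In \cite[Section 1.1]{BC} the authors announce an extension to $u_0\in L^q(\Sp)$ for every $q>2$. They give nontrivial examples for $q<2$ and leave $q=2$ open. This exponent matters because $u_0\in L^2(\Sp)$ says exactly that $u_0$ has locally finite energy, which is needed to truncate $u_0$ to Leray-Hopf data.

Our main result finds the exact threshold for the Liouville property. It lies a logarithm beyond $q=2$.

\begin{theorem}\label{LIOU}
Every homothetic profile $U\not\equiv0$ satisfies
\[
\liminf_{R\to\infty}\ \frac{R^2}{\log R}\int_{|x|>R}\frac{|U|^2}{|x|^3}\,dx>0,
\]
where the value $+\infty$ is allowed. In particular, a homothetic profile with
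\[
\int_{|x|<R}|U|^2\,dx=o(R\log R),\qquad R\to\infty,
\]
vanishes identically.
\end{theorem}

In terms of the data, this gives the following.

\begin{corollary}\label{DATA}
Let $U$ be a tempered homothetic profile with data $u_0\in L^1(\Sp)$.
\begin{enumerate}
\item If $u_0\in L^2(\Sp)$, or more generally if
\[
\lim_{\lambda\to\infty}\lambda^2\,\big|\{\omega\in\Sp:|u_0(\omega)|>\lambda\}\big|=0,
\]
then $U=0$.
\item If $u_0\in L^q(\Sp)$ for some $q>1$ and $U\not\equiv0$, then there is $c>0$ such that $\int_{|x|=r}|U|^2\,dS\geq c\log r$ for all large $r$.
\end{enumerate}
\end{corollary}

Part (1) covers $L^{2,s}(\Sp)$ for all $s<\infty$. To see that none of these statements can be improved, take cylindrical coordinates $(\rho,\theta,z)$ and set
\begin{equation}\label{FAMILY}
U^{a,b}=a\,\frac{1-e^{-\rho^2/4}}{\rho}\,e_\theta+b\,e^{-\rho^2/8}I_0(\rho^2/8)\,e_3,\qquad a,b\in\R,
\end{equation}
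where $I_0$ is the modified Bessel function. The first term is the Oseen vortex and the second is a shear flow of Okamoto \cite{O}. Both solve the linear equations in \eqref{HOM}, see \cite[Section 4]{BC}. The nonlinear term of their sum is $-\rho^{-1}U_\theta(\rho)^2e_\rho$, which is a gradient, so $U^{a,b}$ is homothetic. The vortex $U^{a,0}$ has data $ae_\theta/\rho\in L^{2,\infty}(\Sp)$, and integration over the two hemispheres gives
\begin{equation}\label{OSEEN}
\int_{|x|=r}|U^{a,0}|^2\,dS=4\pi a^2\log r+O(1).
\end{equation}
Thus both Liouville statements fail if ``little $o$'' is replaced by ``big $O$''.

The proof of Theorem \ref{LIOU} has three steps. Since $\beta U$ solves \eqref{SSNS} for every $\beta$, the head pressure $H=P+|U|^2/2$ obeys a maximum principle. If the energy grows too slowly, we find large spheres on which $U$ and $P$ are uniformly small, and so $H\leq0$. Next, a virial identity turns this sign into $x\cdot U\equiv0$. The last step is part (2) of the following classification, which holds regardless of growth.

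\begin{theorem}\label{CLASS}
Let $U$ be a homothetic profile.
\begin{enumerate}
\item If $U$ is axisymmetric about the $z$-axis, then $U=U^{a,b}$ for some $a,b\in\R$.
\item If $x\cdot U\equiv0$, then $U=U^{a,0}$ for some $a\in\R$, after a rotation.
\end{enumerate}
\end{theorem}

The argument in \cite{BC} goes instead through a Liouville theorem for homogeneous steady Euler flows, extending one of Shvydkoy \cite{Sh}. That theorem is expected to fail below the Onsager exponent $1/3$. We show that the sign of the head pressure can replace regularity altogether.

\begin{theorem}\label{EULER}
Let $u_0=(\vec v+f\vec n)/|x|$ and $P_0=p/|x|^2$, where $\vec n$ is the unit normal to $\Sp$, $\vec v$ is tangent to $\Sp$, $\vec v,f\in L^2(\Sp)$, and $p\in\mathcal D'(\Sp)$. Suppose that
\[
\dv(u_0\otimes u_0)+\nabla P_0=0\quad\text{and}\quad P_0+\tfrac12|u_0|^2\leq0\quad\text{in }\mathcal D'(\R^3\setminus\{0\}).
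\]
Then $u_0=0$.
\end{theorem}

In particular, the condition on the zero set in \cite[Theorem 1.2]{BC} can be dropped, because the head pressure is shown to vanish there without it.

Binz and Coiculescu also consider general profiles $U_\beta$ with data $\beta u_0$. They ask whether $U_\beta/\beta$ can converge to a steady Euler flow as $\beta\to\infty$, with the data attained uniformly in $\beta$. They exclude this for regular data, and announce an extension to several classes, including $C^\alpha(\Sp)$ with $\alpha>1/3$. Theorem \ref{EULER} leads to a quantitative obstruction.

\begin{theorem}\label{INVISCID}
Let $u_0\in L^2(\Sp)$ be $(-1)$-homogeneous and nonzero, and let $K>0$. There is $\delta>0$ with the following property. If $\beta\geq1/\delta$ and $U$ is a smooth solution of \eqref{SSNS} with $\limsup_{|x|\to\infty}|x||U(x)|\leq K\beta$, then
\[
\sup_{R\geq\delta\sqrt\beta}\big\|\beta^{-1}RU(R\,\cdot)-u_0\big\|_{L^2(B_1)}\geq\delta.
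\]
\end{theorem}

If $u_0\neq0$ is continuous on $\Sp$, the theorem applies with $K=\max_{\Sp}|u_0|$ to all smooth profiles that attain $\beta u_0$ in the sense of \eqref{POINTWISE}. Hence the data cannot be attained uniformly along any sequence $\beta_j\to\infty$. This excludes the inviscid limit of \cite{BC} for the whole class of data in \cite{JS2}.

Several of our tools are known. The equation for the modified head pressure underlies the work of Ne\v{c}as, R\r{u}\v{z}i\v{c}ka, and \v{S}ver\'ak \cite{NRS} and Tsai \cite{Ts} on backward profiles, and has been applied to forward profiles in \cite{AGKR,LZZ}. Virial identities of the kind we use appear in \cite{FR} for steady Navier-Stokes flows and in \cite{CC,CW} for Beltrami flows. For homogeneous flows, the link between the radial velocity and the head pressure is used in \cite{Sh} and \cite[Lemma 2.3]{GLWX}. Theorem \ref{EULER} ends with Hopf's argument on quadratic differentials \cite{Ho}. We have not seen proofs of the results announced in \cite{BC} and do not use them, so our method may overlap with theirs.

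We do not obtain a full classification above the threshold. Theorem \ref{CLASS} and all the examples in \cite{BC} suggest the following statement, which we are unable to prove.

\begin{conjecture*}
Every tempered homothetic profile on $\R^3$ is invariant under translations in some direction.
\end{conjecture*}

\section{Homothetic Self-Similar Solutions}
We write $r=|x|$, and $B_r$, $S_r$ for the ball and the sphere of radius $r$ about the origin. The letter $C$ denotes absolute constants unless it carries a subscript. Set
\[
\cL=\Delta+\tfrac12x\cdot\nabla,\qquad \Omega=\curl U,\qquad g=x\cdot U,\qquad w=x\cdot\Omega,
\]
and let $U_r=g/r$ and $H=P+\frac12|U|^2$.

A homothetic profile is real analytic, since the first equation in \eqref{HOM} is elliptic with analytic coefficients. That equation and $\dv U=0$ give
\begin{equation}\label{LINEAR}
\cL\Omega+\Omega=0,\quad \cL g=0,\quad \cL w+\tfrac12w=0,\quad \cL|U|^2+|U|^2=2|\nabla U|^2.
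\end{equation}
The Euler equations give
\begin{equation}\label{NONLINEAR}
\nabla H=U\times\Omega,\qquad U\cdot\nabla\Omega=\Omega\cdot\nabla U,\qquad U\cdot\nabla w=\Omega\cdot\nabla g,
\end{equation}
where the third identity is the scalar product of the second with $x$.

\begin{lemma}\label{MAXP}
If $(U,P)$ is a smooth solution of \eqref{SSNS}, then $\Pi=H-g/2$ satisfies
\begin{equation}\label{HEAD}
\Delta\Pi+\left(\tfrac x2-U\right)\cdot\nabla\Pi=|\Omega|^2.
\end{equation}
If $U$ is homothetic, then $\max_{\overline{B_r}}H=\max_{S_r}H$ for every $r>0$.
\end{lemma}
\begin{proof}
Put $V=U-x/2$, so that \eqref{SSNS} reads $\Delta U=V\cdot\nabla U-U/2+\nabla P$. Since $\Delta P=-\partial_iU_j\partial_jU_i$, we find
\[
\Delta\Pi=|\Omega|^2+V\cdot\Delta U,\qquad V\cdot\nabla\Pi=V\cdot(V\cdot\nabla U-U/2+\nabla P)=V\cdot\Delta U.
\]
This proves \eqref{HEAD}. If $U$ is homothetic, apply \eqref{HEAD} to $(\beta U,\beta^2P)$ with $\beta>0$. By the weak maximum principle, $H-g/(2\beta)$ attains its maximum over $\overline{B_r}$ on $S_r$. Now let $\beta\to\infty$.
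\end{proof}

Next we identify the pressure. Let $T_{ij}=\partial_i\partial_j(-\Delta)^{-1}$. Recall that
\[
T_{ij}\varphi=-\tfrac13\delta_{ij}\varphi+\mathrm{p.v.}\,K_{ij}*\varphi,
\]
where $K_{ij}$ is homogeneous of degree $-3$ and has mean zero on spheres. For $\varphi\in C_c^\infty$ we have $|T_{ij}\varphi(y)|\leq C_\varphi(1+|y|)^{-3}$. So $T_{ij}$ extends by duality to a continuous map from $L^1((1+|y|)^{-3}dy)$ to $\mathcal D'$, and on smooth functions in this space the formula above remains valid.

\begin{lemma}\label{PRESSURE}
Let $(U,P)$ be a smooth solution of \eqref{SSNS} such that $\int|U|^2(1+|y|)^{-3}dy<\infty$. After adding a constant to $P$, we have $P=T_{ij}(U_iU_j)$.
\end{lemma}
\begin{proof}
By dominated convergence,
\begin{equation}\label{TAIL}
\tau(R):=\int_{\R^3}\frac{|U|^2}{(R+|y|)^3}\,dy\longrightarrow0,\qquad R\to\infty.
\end{equation}
Let $\widetilde P=T_{ij}(U_iU_j)$, so that $P-\widetilde P$ is harmonic. Fix $x_0$ and a radial $\varphi\in C_c^\infty(B_1)$ of integral one, and put $\varphi_R(y)=R^{-3}\varphi((y-x_0)/R)$. By the mean value property,
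\[
\nabla(P-\widetilde P)(x_0)=\int\varphi_R\nabla P+\int U_iU_j\,T_{ij}\nabla\varphi_R.
\]
Let $R\geq1+|x_0|$. Using \eqref{SSNS} and integrating by parts, we bound the first integral by $CR^{-3}\int_{B_{2R}}(|U|+|U|^2)\leq C(\tau(R)^{1/2}+\tau(R))$. The second is at most $CR^{-1}\tau(R)$. Both tend to zero.
\end{proof}

\section{Classification of Special Profiles}
In this section we prove Theorem \ref{CLASS}. Both arguments are local, and analyticity makes their conclusions global.

\subsection{Axisymmetric Profiles}
\begin{proof}[Proof of Theorem \ref{CLASS}(1)]
Near the axis, an analytic axisymmetric solution of $\cL F+\lambda F=0$ has an expansion $F=\sum_jF_j(z)\rho^{2j}$, with
\begin{equation}\label{RECURSION}
4(j+1)^2F_{j+1}=-\left(F_j''+\tfrac z2F_j'+(j+\lambda)F_j\right).
\end{equation}
Hence $F$ is determined by its values on the axis. This applies to $U_3$ with $\lambda=1/2$ and to $\Omega_3$ with $\lambda=1$. Put
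\[
\Psi=\int_0^\rho U_3(s,z)\,s\,ds,\qquad \Gamma=\int_0^\rho\Omega_3(s,z)\,s\,ds.
\]
Then $\rho U_\rho=-\partial_z\Psi$ and $\rho U_\theta=\Gamma$. So $U$ is determined by the restrictions $W(z)$ and $\zeta(z)$ of $U_3$ and $\Omega_3$ to the axis. The field $U^{a,b}$ has $W=b$ and $\zeta=a/2$. It therefore suffices to show that $W$ and $\zeta$ are constant.

If $W\equiv0$, then $U=U_\theta e_\theta$ and $\nabla P=\rho^{-1}U_\theta^2e_\rho$. Taking the curl shows that $U_\theta$ does not depend on $z$, so $\zeta$ is constant.

Now let $W\not\equiv0$. On the axis, the second identity in \eqref{NONLINEAR} reads $W\zeta'=\zeta W'$. By analyticity, $\zeta=\kappa W$ for a constant $\kappa$. From \eqref{RECURSION} with $j=0$ we get
\[
U_3=W-\tfrac14\left(W''+\tfrac z2W'+\tfrac12W\right)\rho^2+O(\rho^4),\qquad U_\rho=-\tfrac12W'\rho+O(\rho^3),
\]
and $\Omega_3-\kappa U_3=-\frac\kappa8W\rho^2+O(\rho^4)$. Thus $\Gamma-\kappa\Psi=-\frac{\kappa}{32}W\rho^4+O(\rho^6)$. Both $\Gamma$ and $\Psi$ are constant along the streamlines of an axisymmetric steady Euler flow, so
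\[
0=U\cdot\nabla(\Gamma-\kappa\Psi)=\frac{\kappa}{32}WW'\rho^4+O(\rho^6).
\]
If $\kappa\neq0$, then $W$ and $\zeta$ are constant. If $\kappa=0$, then $\Omega_3\equiv0$ and the flow has no swirl, so that $U\cdot\nabla(\Omega_\theta/\rho)=0$. The expansions above give
\[
\frac{\Omega_\theta}{\rho}=\frac{\partial_zU_\rho-\partial_\rho U_3}{\rho}=\tfrac14(zW)'+O(\rho^2).
\]
Hence $W\,(zW)''=0$. So $zW$ is affine and vanishes at $z=0$, and $W$ is constant.
\end{proof}

\subsection{Profiles Tangent to Spheres}
\begin{proof}[Proof of Theorem \ref{CLASS}(2)]
Assume $U\not\equiv0$. Write the Taylor series at the origin as $U=\sum_{j\geq k}U^{(j)}$ and $w=\sum_{j\geq k}w_j$, with terms homogeneous of degree $j$ and $U^{(k)}\neq0$. Each $U^{(j)}$ is divergence free and tangent to spheres. Therefore $k\geq1$ and $U^{(j)}=x\times\nabla\psi_j$, where $\psi_j$ is homogeneous of degree $j$ and has mean zero on $\Sp$. The identity
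\[
\curl(x\times\nabla\psi)=x\Delta\psi-\nabla\psi-\nabla(x\cdot\nabla\psi)
\]
shows that $w_j=\Delta_{\Sp}\psi_j$ on $\Sp$. By \eqref{LINEAR},
\begin{equation}\label{TAYLOR}
\Delta w_j=-\tfrac{j-1}{2}\,w_{j-2}.
\end{equation}

We first show that $k=1$. By \eqref{TAYLOR}, $w_k$ is a harmonic polynomial, and so is $\psi:=\psi_k=-w_k/(k(k+1))$. Hence $\curl U^{(k)}=-(k+1)\nabla\psi$. The terms of lowest order in $\nabla H=U\times\Omega$ show that
\[
U^{(k)}\times\curl U^{(k)}=(k+1)\left(|\nabla\psi|^2x-k\psi\nabla\psi\right)
\]
is a gradient. It follows that $|\nabla\psi|^2$ is a radial function. In other words,
\[
|\nabla_{\Sp}\psi|^2+k^2\psi^2\quad\text{is constant on }\Sp.
\]
Let $M>0$ be the maximum of $\psi$ on $\Sp$, and let $A$ be the spherical Hessian of $\psi$ at a maximum point. Differentiating the last relation twice at that point gives $A^2+k^2MA=0$. So each of the two eigenvalues of $A$ is $0$ or $-k^2M$, while their sum is $-k(k+1)M$. This forces $k(k+1)=2k^2$, that is, $k=1$. After a rotation, $U^{(1)}=c\,e_3\times x$ and $w_1=2cx_3$ with $c\neq0$.

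Next we show that every $w_j$ is axisymmetric. If not, let $m\geq2$ be the least index with $\partial_\theta w_m\neq0$. Let $\widetilde w$ be $w_m$ minus its average in $\theta$. By \eqref{TAYLOR}, $\widetilde w$ is harmonic. Set $\widetilde\psi=-\widetilde w/(m(m+1))$. The fields $U^{(j)}$ with $j<m$ and the field $U^{(m)}-x\times\nabla\widetilde\psi$ have axisymmetric stream functions, so they are parallel to $e_\theta$. Since $g=0$, \eqref{NONLINEAR} gives $U\cdot\nabla w=0$. The terms of degree $m$ in this equation are
\[
0=U^{(1)}\cdot\nabla\widetilde w+(x\times\nabla\widetilde\psi)\cdot\nabla w_1=c\left(1-\frac{2}{m(m+1)}\right)\partial_\theta\widetilde w,
\]
which is a contradiction.

Thus all $\psi_j$ are axisymmetric. By analyticity, $U$ is axisymmetric and parallel to $e_\theta$. Part (1) now gives $U=U^{a,0}$.
\end{proof}

\begin{remark}
Part (2) depends on the dimension. Let $J$ be the standard complex structure on $\R^{2n}$. The field $e^\Delta(Jx/|x|^2)$ has the form $F(|x|)Jx$, so its nonlinear term $-F^2x$ is a gradient. It is a homothetic profile with smooth spherical data.
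\end{remark}

\section{The Liouville Theorem}
Throughout this section, $U$ is a homothetic profile and
\[
\cE(R)=R^2\int_{|x|>R}\frac{|U|^2}{|x|^3}\,dx.
\]

\subsection{Estimates on Spheres}
The first two lemmas use only the linear equation in \eqref{HOM}.

\begin{lemma}\label{DISSIPATION}
For $R\geq1$ we have $\displaystyle\int_{B_R}\frac{|\nabla U|^2}{|x|}\,dx\leq C\cE(R)$.
\end{lemma}
\begin{proof}
Fix a smooth $\chi\colon[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Multiply the last identity in \eqref{LINEAR} by $\eta=\chi(r/R)/r$ and integrate by parts. Since
\[
\Delta\eta-\tfrac12\dv(x\eta)+\eta=-4\pi\delta_0+\frac{\chi''(r/R)}{R^2r}-\frac{\chi'(r/R)}{2R},
\]
we obtain $2\int|\nabla U|^2\eta\leq CR^{-1}\int_{R<|x|<2R}|U|^2\leq C\cE(R)$.
\end{proof}

We measure the dissipation near the radius $r$ by
\[
N(r)=\frac1{\sqrt r}\int_{B_{6r}}\frac{|\nabla U|^2}{\sqrt{|y|}}\,dy.
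\]

\begin{lemma}\label{SPHERES}
For $r\geq4$ and $r/2\leq s\leq2r$,
\[
\|U\|_{L^4(S_s)}^2+\|U\|_{L^\infty(S_s)}^2+\|\nabla U\|_{L^\infty(S_s)}^2\leq CN(r)+\frac{C_U}{r}.
\]
\end{lemma}
\begin{proof}
The field $u(x,t)=t^{-1/2}U(x/\sqrt t)$ solves the heat equation. Apply the interior estimate to $\nabla u$ on $B_{1/2}(x)\times(\frac14,1]$ and substitute $\lambda=t^{-1/2}$. This gives
\[
|\nabla U(x)|^2+|\Delta U(x)|^2\leq C\int_1^2\int_{B_1(\lambda x)}|\nabla U(y)|^2\,dy\,d\lambda.
\]
Let $|x|=\sigma\geq2$. For fixed $y$, the set of $\lambda\in[1,2]$ with $|y-\lambda x|<1$ has length at most $2/\sigma$. It is empty unless $\sigma/2<|y|<3\sigma$ and $x$ lies within distance $2$ of the point $\sigma y/|y|$. The latter condition confines $x$ to a subset of $S_\sigma$ of area at most $C$. Hence
\begin{equation}\label{LOCAL}
\sup_{S_\sigma}\left(|\nabla U|^2+|\Delta U|^2\right)+\int_{S_\sigma}|\Delta U|^2\,dS\leq Cd(\sigma),
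\end{equation}
where $d(\sigma)=\int_{\sigma/2<|y|<3\sigma}|\nabla U|^2|y|^{-1}dy$. Since $d(s)\leq CN(r)$, the bound for $\nabla U$ follows.

Let $p\in\{4,\infty\}$. By \eqref{LOCAL} and interpolation, $\|\Delta U\|_{L^p(S_\sigma)}\leq Cd(\sigma)^{1/2}$. The first equation in \eqref{HOM} says that $\partial_r(rU)=-2\Delta U$. Integrate this along rays from $2$ to $s$ and use Minkowski's inequality on $\Sp$:
\begin{align*}
\|U\|_{L^p(S_s)}&\leq s^{2/p-1}\left(C_U+C\int_2^s\sigma^{-2/p}d(\sigma)^{1/2}\,d\sigma\right)\\
&\leq s^{-1/2}\left(C_U+C\int_2^s\sigma^{-1/2}d(\sigma)^{1/2}\,d\sigma\right).
\end{align*}
The Cauchy-Schwarz inequality and Fubini's theorem now give
\[
\|U\|_{L^p(S_s)}^2\leq\frac{C_U}{s}+\frac C{\sqrt s}\int_2^s\sigma^{-1/2}d(\sigma)\,d\sigma\leq\frac{C_U}{r}+CN(r).\qedhere
\]
\end{proof}

\subsection{The Sign of the Head Pressure}
\begin{proposition}\label{SIGN}
Suppose that
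\begin{equation}\label{SLOW}
\liminf_{R\to\infty}\frac{\cE(R)}{\log R}=0,
\end{equation}
and normalize $P$ as in Lemma \ref{PRESSURE}. Then there are radii $r_n\to\infty$ with $\sup_{S_{r_n}}(|U|^2+|P|)\to0$, and $H\leq0$ on $\R^3$.
\end{proposition}
\begin{proof}
By \eqref{SLOW}, $\cE(R)$ is finite for some $R$, so Lemma \ref{PRESSURE} and \eqref{TAIL} apply. By Fubini's theorem and Lemma \ref{DISSIPATION},
\[
\int_4^{R/6}N(r)\,\frac{dr}{r}\leq C\int_{B_R}\frac{|\nabla U|^2}{|y|}\,dy\leq C\cE(R).
\]
Together with \eqref{SLOW}, this gives $r_n\to\infty$ with $N(r_n)\to0$.

Let $|x|=r\geq4$, and denote by $\varepsilon(r)$ the right side in Lemma \ref{SPHERES}. We have
\begin{align*}
P(x)=-\tfrac13|U(x)|^2&+\int_{|y-x|<1}K_{ij}(x-y)\big(U_iU_j(y)-U_iU_j(x)\big)\,dy\\
&+\int_{|y-x|\geq1}K_{ij}(x-y)\,U_iU_j(y)\,dy.
\end{align*}
The first two terms are bounded by $C\varepsilon(r)$, by the uniform estimates for $U$ and $\nabla U$. For $1\leq L\leq r/2$, the ball $B_L(x)$ meets $S_s$ only if $|s-r|<L$, and then in a set of area at most $CL^2$. So H\"older's inequality gives
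\[
\int_{B_L(x)}|U|^2\leq CL^2\sup_{|s-r|<L}\|U\|_{L^4(S_s)}^2\leq CL^2\varepsilon(r).
\]
Multiplying by $L^{-3}$ and summing over dyadic scales, we see that the region $1\leq|y-x|<r/2$ contributes at most $C\varepsilon(r)$. In the remaining region $r+|y|\leq5|y-x|$, so its contribution is at most $C\tau(r)$. Altogether,
\[
\sup_{S_r}\left(|U|^2+|P|\right)\leq C\big(\varepsilon(r)+\tau(r)\big),
\]
which tends to zero along $r_n$. Lemma \ref{MAXP} then gives $H\leq0$.
\end{proof}

\subsection{Proof of the Main Theorem}
\begin{proof}[Proof of Theorem \ref{LIOU}]
Assume \eqref{SLOW}. We must show that $U=0$. Fix $R>0$ and let $X=\phi(r)x$, where $\phi=1/r$ for $r\leq R$ and $\phi=R^2/r^3$ for $r\geq R$. This field is bounded and lies in $W^{1,1}_{\mathrm{loc}}$. We compute
\begin{equation}\label{STRESS}
(U\otimes U+PI):\nabla X=\phi\,(|U|^2+3P)+r\phi'\,(U_r^2+P).
\end{equation}
The right side equals $(2H-U_r^2)/r$ for $r<R$ and $R^2(|U|^2-3U_r^2)/r^3$ for $r>R$. The tensor $U\otimes U+PI$ is divergence free. Hence, for $r_n>R$, the integral of \eqref{STRESS} over $B_{r_n}$ equals
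\[
\frac{R^2}{r_n^2}\int_{S_{r_n}}(U_r^2+P)\,dS,
\]
which tends to zero by Proposition \ref{SIGN}. We arrive at
\begin{equation}\label{VIRIAL}
\int_{B_R}\frac{U_r^2-2H}{|x|}\,dx=R^2\int_{|x|>R}\frac{|U|^2-3U_r^2}{|x|^3}\,dx\leq\cE(R).
\end{equation}

Put $m(r)=\int_{S_r}U_r^2\,dS=\int_{\Sp}g(r\omega)^2\,d\omega$. By \eqref{LINEAR}, $\cL g^2=2|\nabla g|^2\geq0$. Averaging over spheres gives $(r^2e^{r^2/4}m')'\geq0$, so $m$ is nondecreasing. Since $H\leq0$, \eqref{VIRIAL} yields
\[
m(r_0)\log(R/r_0)\leq\cE(R)\qquad\text{for }0<r_0<R.
\]
By \eqref{SLOW}, $m(r_0)=0$ for every $r_0$. Thus $x\cdot U\equiv0$, and Theorem \ref{CLASS}(2) shows that $U=U^{a,0}$ after a rotation. By \eqref{OSEEN} we then have $\cE(R)=2\pi a^2\log R+O(1)$, and \eqref{SLOW} forces $a=0$.

For the second assertion, suppose that $\int_{B_R}|U|^2=o(R\log R)$. Then
\[
\cE(R)\leq R^2\sum_{j\geq0}(2^jR)^{-3}\int_{B_{2^{j+1}R}}|U|^2=o(\log R),
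\]
so \eqref{SLOW} holds.
\end{proof}

\subsection{Integrability of the Data}
\begin{proof}[Proof of Corollary \ref{DATA}]
A tempered solution of the first equation in \eqref{HOM} that satisfies \eqref{BLOWDOWN} equals $e^\Delta u_0$, by \cite[Lemma 2.5]{BC}. In polar coordinates this reads $rU(r\omega)=(\mathcal K_ru_0)(\omega)$, where $\mathcal K_r$ is the integral operator on $\Sp$ with kernel
\[
k_r(\omega,\omega')=\frac{r}{(4\pi)^{3/2}}\int_0^\infty e^{-|r\omega-s\omega'|^2/4}\,s\,ds.
\]
The kernel is symmetric, and $0\leq k_r\leq Cr^2$ for $r\geq1$. Moreover $\int k_r(\omega,\omega')\,d\omega'\leq1$, because $e^\Delta|x|^{-1}\leq|x|^{-1}$. By Young's inequality,
\begin{equation}\label{YOUNG}
\|\mathcal K_rh\|_{L^2(\Sp)}\leq Cr^{2/q-1}\|h\|_{L^q(\Sp)},\qquad1\leq q\leq2,\quad r\geq1.
\end{equation}
Set $e(r)=\int_{S_r}|U|^2\,dS=\|\mathcal K_ru_0\|_{L^2(\Sp)}^2$.

For (1), let $\mu(\lambda)$ be the measure of $\{|u_0|>\lambda\}$, so that $\mu(\lambda)=o(\lambda^{-2})$. Then
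\begin{align*}
\int_{\{|u_0|\leq r\}}|u_0|^2\,d\omega&\leq\int_0^r2\lambda\mu(\lambda)\,d\lambda=o(\log r),\\
\int_{\{|u_0|>r\}}|u_0|\,d\omega&=r\mu(r)+\int_r^\infty\mu(\lambda)\,d\lambda=o(1/r).
\end{align*}
Apply \eqref{YOUNG} to these two parts of $u_0$, with $q=2$ and $q=1$ respectively. We get $e(r)=o(\log r)$, and Theorem \ref{LIOU} gives $U=0$.

For (2), we may assume $1<q<2$. The function $Z=rU(r\omega)$ solves $\partial_r^2Z+\frac r2\partial_rZ+r^{-2}\Delta_{\Sp}Z=0$. Therefore $e''+\frac r2e'\geq0$, and since $e'(0)=0$, the function $e$ is nondecreasing. By \eqref{YOUNG}, $e(s)\leq C_Us^{2-\gamma}$ for $s\geq1$, where $\gamma=4-4/q\in(0,2)$. For $1\leq R\leq r$ we obtain
\[
\cE(R)=R^2\int_R^\infty\frac{e(s)}{s^3}\,ds\leq\tfrac12e(r)+C_{U,q}R^2r^{-\gamma}.
\]
Choose $R=r^{\gamma/2}$ and apply Theorem \ref{LIOU}.
\end{proof}

\section{The Inviscid Limit}
\subsection{Homogeneous Euler Flows}
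\begin{proof}[Proof of Theorem \ref{EULER}]
Let $h=|\vec v|^2+f^2+2p$, which is a nonpositive measure on $\Sp$. Test the equation with $\phi(r)x$, where $\phi\in C_c^\infty(0,\infty)$ and $\int\phi\,dr=1$. Using \eqref{STRESS} and $\int r\phi'\,dr=-1$, we find
\[
0=\langle|\vec v|^2+f^2+3p,1\rangle-\langle f^2+p,1\rangle=\langle h,1\rangle-\int_{\Sp}f^2.
\]
Hence $f=0$ and $h=0$, so that $p=-|\vec v|^2/2$.

Next test with $\phi(r)Y(\omega)$, where $Y$ is a smooth tangent field and now $\int\phi\,dr/r=1$. This gives
\[
\int_{\Sp}\left(\vec v\otimes\vec v-\tfrac12|\vec v|^2I\right):\nabla_{\Sp}Y=0.
\]
The tensor in parentheses is symmetric and trace free, so this identity is invariant under conformal changes of the metric. Take stereographic coordinates $(y_1,y_2)\in\R^2$, and let $v_1dy_1+v_2dy_2$ be the one-form dual to $\vec v$. The identity becomes
\[
\partial_1\frac{v_1^2-v_2^2}{2}+\partial_2(v_1v_2)=0,\qquad \partial_1(v_1v_2)-\partial_2\frac{v_1^2-v_2^2}{2}=0
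\]
in $\mathcal D'(\R^2)$. These are the Cauchy-Riemann equations for $\Phi=(v_1-iv_2)^2$. By Weyl's lemma, $\Phi$ is entire. Since $\int_{\R^2}|\Phi|\,dy=\int_{\Sp}|\vec v|^2<\infty$, we conclude that $\Phi=0$, and so $\vec v=0$.
\end{proof}

\subsection{Profiles of Large Amplitude}
We use the following form of the maximum principle, cf.\ \cite{LZZ}.

\begin{lemma}\label{HEADBOUND}
Let $(U,P)$ be a smooth solution of \eqref{SSNS} such that $\limsup_{|x|\to\infty}|x||U|\leq M$, where $0<M<\infty$. Normalize $P$ as in Lemma \ref{PRESSURE}. Then $H\leq\frac12x\cdot U+M$ on $\R^3$.
\end{lemma}
\begin{proof}
We have $U\otimes U\in L^2$, so $P$ and $H$ lie in $L^2$. Outside a large ball $-g/2\leq M$, and hence $\Pi-M\leq H$ there. Thus $\Theta=(\Pi-M)_+^2$ is integrable. By \eqref{HEAD}, $\Delta\Theta+(\frac x2-U)\cdot\nabla\Theta\geq0$ in distributions. Test with $\eta=\chi(r/R)$, where $\chi$ is the cutoff from Lemma \ref{DISSIPATION} and $R\geq1$:
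\[
\frac32\int\Theta\eta\leq\int\Theta\left(\Delta\eta-\left(\tfrac x2-U\right)\cdot\nabla\eta\right)\leq C_U\int_{|x|>R}\Theta.
\]
Letting $R\to\infty$ gives $\Theta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{INVISCID}]
Suppose that the theorem fails. Then there are $\delta_n\to0$, $\beta_n\geq1/\delta_n$, and smooth solutions $(U^n,P^n)$ with $\limsup_{|x|\to\infty}|x||U^n|\leq K\beta_n$ for which the supremum in the statement is less than $\delta_n$. Normalize $P^n$ as in Lemma \ref{PRESSURE}, and set
\[
R_n=\delta_n\sqrt{\beta_n},\qquad Y^n=\beta_n^{-1}R_nU^n(R_n\,\cdot),\qquad Q^n=\beta_n^{-2}R_n^2P^n(R_n\,\cdot).
\]
Rescaling \eqref{SSNS} and Lemma \ref{HEADBOUND} with $M=K\beta_n$, we get
\begin{align}
\dv(Y^n\otimes Y^n)+\nabla Q^n&=\beta_n^{-1}\Delta Y^n+\tfrac12\delta_n^2\,(Y^n+x\cdot\nabla Y^n),\label{RESCALED}\\
Q^n+\tfrac12|Y^n|^2&\leq\delta_n^2\left(\tfrac12x\cdot Y^n+K\right).\label{RESCALEDSIGN}
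\end{align}
For every $L\geq1$, our assumption at the radius $R=LR_n$ gives
\[
\int_{B_L}|Y^n-u_0|^2=L\,\|LY^n(L\,\cdot)-u_0\|_{L^2(B_1)}^2\leq\delta_n^2L.
\]
Hence $Y^n\to u_0$ in $L^2((1+|x|)^{-3}dx)$. It follows that $Q^n=T_{ij}(Y^n_iY^n_j)$ converges in $\mathcal D'(\R^3)$ to $P_0=T_{ij}(u_{0,i}u_{0,j})$. This distribution is homogeneous of degree $-2$, so away from the origin it has the form $p/|x|^2$ with $p\in\mathcal D'(\Sp)$. Passing to the limit in \eqref{RESCALED} and \eqref{RESCALEDSIGN}, we see that $(u_0,P_0)$ satisfies the hypotheses of Theorem \ref{EULER}. Thus $u_0=0$, a contradiction.
\end{proof}

\end{document}
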